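# The asymptotically sharp Larman–Rogers–Seidel theorem for $s$-distance sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki proved that the Larman–Rogers–Seidel ratios of an $s$-distance set in $\mathbb R^d$ are integers if the set has at least $2N$ points, where $N=\binom{d+s-1}{s-1}+\binom{d+s-2}{s-2}$. We show that $N+1$ points suffice for every $s\ge3$, and that this threshold is asymptotically optimal as $d\to\infty$. The main step is a rationality theorem: in an $s$-distance set with more than $\binom{d+s-1}{s-1}+d$ points, all squared distances are rational multiples of one another. We also extend the Einhorn–Schoenberg finiteness theorem to all $s$, and give spherical versions that are tight for regular polygons, the icosahedron and the 600-cell.

## 1. Introduction

Throughout, $d\ge2$ and $s\ge2$. A finite set $X\subset\mathbb R^d$ is an *$s$-distance set* if the squared distances between its distinct points take exactly $s$ values $t_1,\dots,t_s$. Put $t_0=0$, $n=|X|$, and

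$$
k_i=\prod_{1\le j\le s,\ j\ne i}\frac{t_j}{t_j-t_i}\qquad(1\le i\le s).
$$

These are the *LRS ratios* of $X$. Lagrange interpolation gives $\sum_i k_i=1$. We write

$$
B=\binom{d+s-1}{s-1},\qquad N=B+\binom{d+s-2}{s-2},\qquad N_S=\binom{d+s-2}{s-1}+\binom{d+s-3}{s-2}.
$$

### Previous results

For $s=2$, Larman, Rogers and Seidel [LRS] proved that the $k_i$ are integers if $n\ge2d+4$. Neumaier [Ne] lowered this to $n\ge 2d+2$, which is sharp for conference graphs. For general $s$, the best results we know of are the following.

* Nozaki [No1] proved that if $n\ge2N$, then the $k_i$ are integers and
$$|k_i|\le U(N):=\Big\lfloor \tfrac12+\sqrt{\tfrac{N^2}{2N-2}+\tfrac14}\Big\rfloor .$$
He deduced that there are finitely many such sets up to similarity. On $S^{d-1}$ his threshold is $2N_S$.
* Yeh and Yu [YY] state the same Euclidean results with $B$ in place of $N$. They ask whether their threshold $2B$ can be improved for $s\ge3$, and whether a set with $2B-1$ points can then have a non-integral ratio.
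* Nozaki [No2] proved that the $k_i$ are algebraic integers of degree at most $m$ if $n\ge N+(N+1)/m$.

The argument in the arXiv version of [YY] appears to omit the off-diagonal entries of the matrix in (4) below when it evaluates a linear relation on $X$. We do not use [YY], and its stated theorems follow from ours.

For $s\ge3$, integrality of the $k_i$ does not formally imply that the ratios $t_i/t_j$ are rational. Rationality of inner products was known for antipodal spherical sets with $s\ge4$ and $n\ge4\binom{d+s-3}{s-2}+2$ [No1]. It was also known for spherical $s$-distance $(2s-2)$-designs with $s\geq3$, other than the icosahedron [BNS].

### New results

**Theorem 1.** *Let $X$ be an $s$-distance set of $n$ points in $\mathbb R^d$.*

*(a) If $n>B+d$, then $t_i/t_j\in\mathbb Q$ for all $1\le i,j\le s$.*

*(b) If $s\ge3$ and $n>N$, then $k_1,\dots,k_s$ are integers.*

*(c) If $n>B$, then*
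$$\Big(\sum_{i=1}^s|k_i|\Big)^2\le\frac{B(n-1)}{n-B}.$$

Since $2B-N=\binom{d+s-2}{s-1}\ge s$, part (b) strictly improves both earlier thresholds for all $d\ge2$ and $s\ge3$. It answers both questions of Yeh and Yu. Here are some values of the thresholds.

| $(d,s)$ | $2N$ [No1] | $2B$ [YY] | $N+1$ |
|---|---|---|---|
| $(8,3)$ | 108 | 90 | 55 |
| $(23,3)$ | 648 | 600 | 325 |
| $(24,4)$ | 6500 | 5850 | 3251 |

Part (c) strengthens the earlier bounds on the ratios. For $n\ge2B$ it gives $|2k_i-1|\le\sum_j|k_j|\le\sqrt{2B-1}$. For integral $k_i$ this implies $|k_i|\le U(B)\le U(N)$.

**Theorem 2.** *Up to similarity, there are only finitely many $s$-distance sets in $\mathbb R^d$ with more than $B$ points.*

For $s=2$ this is exactly the sharp theorem of Einhorn and Schoenberg [ES]. For $s\ge3$ it replaces the thresholds $2N$ and $2B$ by $B+1$.

The next theorem shows that each additional rationally independent squared distance costs one power of $d$.

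**Theorem 3.** *Fix $2\le r\le s-1$ and put $w=s-r+1$. Let $g(d,s,r)$ be the largest size of an $s$-distance set in $\mathbb R^d$ whose squared distances span a $\mathbb Q$-vector space of dimension $r$. For all sufficiently large $d$,*
$$
\binom{d-r+2}{w}+r-1\ \le\ g(d,s,r)\ \le\ \binom{d+w}{w}+r(r-1)d .
$$
*In particular, $g(d,s,r)\sim d^w/w!$.*

**Corollary 4.** *Fix $s\ge3$. Let $T(d,s)$ be the least integer such that every $s$-distance set in $\mathbb R^d$ with at least $T(d,s)$ points has integral LRS ratios. For $d\ge2s-2$,*
$$\binom d{s-1}+2\le T(d,s)\le N+1 .$$
*Hence $T(d,s)\sim d^{s-1}/(s-1)!$. The thresholds in Theorems 1(a) and 2 are also asymptotically optimal.*

Thus the factor $2$ in the classical threshold is needed only when $s=2$. We do not determine the lower-order terms of $T(d,s)$.

**Theorem 5.** *Let $X\subset S^{d-1}$ be an $s$-distance set of $n$ points.*

*(a) If $n>N_S+d$, then all ratios $t_i/t_j$ are rational and all $k_i$ are integers.*

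*(b) Suppose $X=-X$ and $s\ge3$. Let $m$ be the largest odd integer with $m\le s-2$. If $n>2\binom{d+m-1}{m}+2d$, then all inner products between points of $X$ are rational.*

*The threshold in (a) is best possible for $d=2$ and every $s$, and for $(d,s)=(3,3)$. The threshold in (b) is best possible for $(d,s)=(3,3)$ and $(4,8)$.*

### Method

The proofs in [LRS, No1] count the algebraic conjugates of an eigenvalue, which is the source of the factor $2$. We conjugate the distance matrix instead. If some $t_i/t_j$ is irrational, a conjugate of the distance matrix has small rank, yet it is an entrywise polynomial of degree $e\ge2$ in the original matrix. An exact rank formula then shows that the Hilbert function of $X$ grows by at most $d$ in degree $e$. This limits its growth in all higher degrees, and so bounds $n$.

## 2. Three lemmas

Let $P_j\subseteq\mathbb R^X$ be the space of restrictions to $X$ of real polynomials of degree at most $j$, with $P_{-1}=0$. Put
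$$h_j=\dim P_j-\dim P_{j-1}.$$
Orthogonal complements are taken for the standard inner product on $\mathbb R^X$. For $f\in\mathbb C[t]$, put
$$M_f=\big(f(|x-y|^2)\big)_{x,y\in X}.$$

The *rank of a complex symmetric matrix $M$ on a subspace* $V\subseteq\mathbb R^X$ is the rank of $Z^{\mathsf T}MZ$, where the columns of $Z$ form a basis of $V$. It does not depend on the basis, is subadditive in $M$, and does not increase when $V$ is replaced by a subspace. If it is zero, we say that $M$ *vanishes on* $V$.

### A rank formula

Restricting a polynomial kernel to $P_j^\perp$ is the idea behind Petrov and Pohoata's proof [PP] of the Bannai–Bannai–Stanton bound [BBS]. We need the exact rank one step before the kernel vanishes.

**Lemma 6.** *If $f\in\mathbb C[t]$ has degree exactly $e\geq0$, then $M_f$ has rank $h_e$ on $P_{e-1}^\perp$ and vanishes on $P_e^\perp$.*

*Proof.* Let $u,v\in P_{e-1}^\perp$, and expand $f(|x-y|^2)$ into monomials in the coordinates of $x$ and $y$. A monomial contributes nothing to $u^{\mathsf T}M_fv$ if its degree in $x$ or in $y$ is less than $e$. The total degree is at most $2e$, so only the part of bidegree $(e,e)$ contributes.

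Let $c$ be the leading coefficient of $f$. Expanding $(|x|^2+|y|^2-2\langle x,y\rangle)^e$ shows that this part is
$$
(-1)^ec\sum_{0\le a\le e/2}\gamma_a\,|x|^{2a}|y|^{2a}\langle x,y\rangle^{e-2a},
\qquad \gamma_a=\frac{2^{e-2a}\,e!}{a!\,a!\,(e-2a)!}>0 .
$$
Define the real tensors $L_av=\sum_{x\in X}v_x|x|^{2a}x^{\otimes(e-2a)}$. Then
$$
u^{\mathsf T}M_fv=(-1)^ec\sum_a\gamma_a\langle L_au,L_av\rangle .
$$
The sum on the right is a positive semidefinite real form on $P_{e-1}^\perp$. Its radical is the common kernel of the $L_a$.

If $v\in P_e^\perp$, then every $L_av$ is zero. Conversely, if $v\in P_{e-1}^\perp$ and $L_0v=0$, then $v$ is orthogonal to all monomials of degree $e$, so $v\in P_e^\perp$. Hence the radical is $P_e^\perp$, which has codimension $h_e$ in $P_{e-1}^\perp$. ∎

For $f=\prod_{i=1}^s(1-t/t_i)$ we have $M_f=I$. Therefore $P_s^\perp=0$, and, as in [PP],
$$
n=h_0+h_1+\dots+h_s. \tag{1}
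$$

### Conjugating the distances

We use the standard fact that the fixed field of the group $\operatorname{Aut}(\mathbb C)$ of all field automorphisms of $\mathbb C$ is $\mathbb Q$. For $\sigma\in\operatorname{Aut}(\mathbb C)$, let $f_\sigma$ be the unique polynomial of degree at most $s$ with
$$f_\sigma(t_i)=\sigma(t_i)\qquad(0\le i\le s).$$
It is nonconstant, and $f_\sigma(0)=0$.

**Lemma 7.** *The matrix $M_{f_\sigma}$ has rank at most $d$ on $P_0^\perp$. Consequently $h_e\le d$ for $e=\deg f_\sigma$. If some ratio $t_i/t_j$ is irrational, then $\sigma$ can be chosen so that $2\le e\le s$.*

*Proof.* Let $D=(|x-y|^2)_{x,y\in X}$. The space $P_0^\perp$ of vectors with coordinate sum zero has a rational basis matrix $Z$. By Lemma 6, $Z^{\mathsf T}DZ$ has rank $h_1\le d$. Applying $\sigma$ entrywise preserves rank, and
$$\sigma(Z^{\mathsf T}DZ)=Z^{\mathsf T}M_{f_\sigma}Z.$$
This proves the first claim. The second follows from Lemma 6, because $P_{e-1}^\perp\subseteq P_0^\perp$.

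If $e=1$, then $f_\sigma(t)=ct$ for some $c\ne0$, so $\sigma$ fixes every ratio $t_i/t_j$. Hence any $\sigma$ that moves one of these ratios has $e\ge2$. ∎

### Growth of the Hilbert function

Put $q_j=\binom{d+j-1}{j}$ for $j\ge0$ and $q_j=0$ for $j<0$, and put $\eta_j=q_j-q_{j-2}$. Both sequences are nondecreasing, $q_1=\eta_1=d$, and
$$
\sum_{j=0}^{s-1}q_j=B,\qquad \sum_{j=0}^{s-1}\eta_j=N_S .
$$
The next lemma is an elementary estimate of Macaulay type. Its proof uses standard monomials, which were applied to few-distance sets in [HR].

**Lemma 8.** *Let $e\ge2$.*

*(a) We have $h_j\le q_j$ for all $j$. If $h_e\le d$, then $h_{e+i}\le q_{1+i}$ for all $i\ge0$. If $h_e=0$, then $h_j=0$ for all $j\ge e$.*

*(b) Suppose $X\subset S^{d-1}$. Then $h_j\le\eta_j$ for all $j$. If $h_e\le d$, then $h_{e+i}\le\eta_{1+i}$ for all $i\ge0$.*

*Proof.* Let $\mathcal O$ be a set of monomials in $m$ variables that is closed under taking divisors, with $o_j$ members of degree $j$. We claim that
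$$
(j+1)\,o_{j+1}\le(j+m)\,o_j\qquad(j\ge0). \tag{2}
$$
For $\mu\in\mathcal O$ of degree $j$ and $1\le l\le m$, give the pair $(\mu,l)$ the weight $1+\deg_{x_l}\mu$. The total weight is $(j+m)o_j$. For each $\nu\in\mathcal O$ of degree $j+1$, the pairs with $x_l\mu=\nu$ have total weight $j+1$. This proves (2).

Use the graded lexicographic order with $x_1>\dots>x_d$. Call a monomial *standard* if its restriction to $X$ is not a linear combination of restrictions of smaller monomials. The standard monomials of degree at most $j$ form a basis of $P_j$, so exactly $h_j$ of them have degree $j$. Multiples of nonstandard monomials are nonstandard, so the standard monomials are closed under taking divisors.

(a) There are $q_j$ monomials of degree $j$, so $h_j\le q_j$. The sequence $\rho_j=(j+d)/(j+1)$ is nonincreasing, and $q_{j+1}=\rho_jq_j$. By (2), $h_{j+1}\le\rho_jh_j$. Both remaining claims follow by induction.

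(b) On the sphere, $x_1^2=1-x_2^2-\dots-x_d^2$ is nonstandard. So the set of standard monomials is a disjoint union $\mathcal A\cup x_1\mathcal B$, where $\mathcal A$ and $\mathcal B$ are divisor-closed sets of monomials in $x_2,\dots,x_d$. Let $a_j$ and $b_j$ count their members of degree $j$. Let $c_j=q_j-q_{j-1}$ be the number of all monomials of degree $j$ in $x_2,\dots,x_d$. Then
$$h_j=a_j+b_{j-1}\le c_j+c_{j-1}=\eta_j.$$

For $j\ge1$, the sequence $\theta_j=(j+d-2)/j$ is nonincreasing and satisfies $c_j=\theta_jc_{j-1}$. Using (2) with $m=d-1$, we get for $j\geq 1$
$$
h_{j+1}\le\theta_{j+1}a_j+\theta_jb_{j-1}\le\theta_jh_j,
\qquad
\eta_{j+1}=\theta_{j+1}c_j+\theta_jc_{j-1}\ge\theta_{j+1}\eta_j .
$$
Suppose $h_{e+i}\le\eta_{1+i}$. Since $e\ge2$,
$$h_{e+i+1}\le\theta_{e+i}\,\eta_{1+i}\le\theta_{2+i}\,\eta_{1+i}\le\eta_{2+i}.$$
The claim follows by induction from $h_e\le d=\eta_1$. ∎

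## 3. Proof of Theorem 1

**(a)** Suppose some $t_i/t_j$ is irrational. By Lemma 7, $h_e\le d$ for some $2\le e\le s$. By Lemma 8(a), $h_j\le q_{j-e+1}\le q_{j-1}$ for $j>e$. Hence (1) gives
$$
n\le\sum_{j=0}^{e-1}q_j+d+\sum_{j=e+1}^{s}q_{j-1}=B+d. \tag{3}
$$

**(b)** For $s\ge3$ we have $N-B=\binom{d+s-2}{s-2}\ge d+1$. So (a) applies, and the $k_i$ are rational.

They are also algebraic integers, by the following argument from [No1, No2]. Let $A_i$ be the $0/1$ matrix of the pairs at squared distance $t_i$, and let $\ell_i(t)=\prod_{1\le j\le s,\,j\ne i}(t_j-t)/(t_j-t_i)$. Then
$$
M_{\ell_i}=k_iI+A_i. \tag{4}
$$
Each column of this matrix is obtained by evaluating a form of degree $s-1$ in $d+2$ variables at the points
$$(z_0,\dots,z_{d+1})=(1,x_1,\dots,x_d,|x|^2),\qquad x\in X.$$
All multiples of $z_0z_{d+1}-z_1^2-\dots-z_d^2$ vanish at these points. Therefore
$$\operatorname{rank}M_{\ell_i}\le\binom{d+s}{s-1}-\binom{d+s-2}{s-3}=N<n .$$
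Thus $-k_i$ is an eigenvalue of the integer matrix $A_i$. Being rational, it is an integer.

For $s=2$, the same argument works when $n>B+d=2d+1$, which recovers Neumaier's threshold.

**(c)** We adapt the trace argument of [LRS, No1], replacing an eigenspace by a subspace on which the quadratic form is scalar. Put $\kappa=\sum_i|k_i|$ and $S=\sum_i\operatorname{sgn}(k_i)A_i$. All $k_i$ are nonzero, so $\operatorname{tr}S=0$ and $\operatorname{tr}S^2=n(n-1)$.

By Lemma 6, each matrix (4) vanishes on $P_{s-1}^\perp$. Hence $v^{\mathsf T}Sv=-\kappa$ for every unit vector $v\in P_{s-1}^\perp$. This space has dimension at least $m:=n-B$.

Write $S$ in an orthonormal basis whose first $m$ vectors lie in $P_{s-1}^\perp$. The first $m$ diagonal entries equal $-\kappa$, so the other $B$ diagonal entries sum to $m\kappa$. By the Cauchy–Schwarz inequality,
$$
n(n-1)=\operatorname{tr}S^2\ge m\kappa^2+\frac{m^2\kappa^2}{B}=\frac{mn\kappa^2}{B}.
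$$
This is the stated bound. ∎

## 4. Proof of Theorem 2

Let $n>B$, and scale $X$ so that $t_1=1$. We first show that all $t_i$ are algebraic.

Suppose some $t_i$ is transcendental. Then there is a derivation $\partial:\mathbb R\to\mathbb R$ with $\partial t_i=1$. To construct it, extend $t_i$ to a transcendence basis of $\mathbb R$, differentiate with respect to $t_i$, and extend over the remaining algebraic extension, which is separable.

Let $f$ be the polynomial of degree $e\le s$ with $f(t_j)=\partial t_j$ for $0\le j\le s$. It is nonzero and $f(0)=f(1)=0$, so $e\ge2$. Applying $\partial$ to points coordinatewise, we have for $x,y\in X$
$$
f(|x-y|^2)=\partial\big(|x-y|^2\big)
=2\langle x,\partial x\rangle+2\langle y,\partial y\rangle-2\langle x,\partial y\rangle-2\langle\partial x,y\rangle .
$$
Each term is either affine in $x$ for fixed $y$, or affine in $y$ for fixed $x$. So $M_f$ vanishes on $P_1^\perp$, which contains $P_{e-1}^\perp$. Lemma 6 gives $h_e=0$. By Lemma 8(a) and (1),
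$$n\le q_0+\dots+q_{e-1}\le B,$$
a contradiction.

By (1), $n\le\binom{d+s}{s}$. So there are finitely many choices of $n$ and of a colouring of the pairs from $\{1,\dots,n\}$ using all of the colours $1,\dots,s$. Fix one such choice with $n>B$. Let $\Sigma$ be the set of tuples $(1,t_2,\dots,t_s)$ of distinct positive reals for which some $n$ points of $\mathbb R^d$ have squared distance $t_i$ on every pair of colour $i$.

By the Tarski–Seidenberg theorem, each coordinate projection of $\Sigma$ is a finite union of points and intervals. It contains only algebraic numbers, so it is finite. Hence $\Sigma$ is finite. Since the distances determine a labelled set up to congruence, the theorem follows. ∎

## 5. Proofs of Theorem 3 and Corollary 4

### Upper bound in Theorem 3

Let $\mathcal T\subseteq\mathbb C^s$ be the span of the vectors $(\sigma t_1,\dots,\sigma t_s)$ for $\sigma\in\operatorname{Aut}(\mathbb C)$. We claim that $\dim\mathcal T=r$.

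Every rational linear relation among the $t_i$ holds on $\mathcal T$, so $\dim\mathcal T\le r$. Conversely, $\mathcal T$ is invariant under the coordinatewise action of $\operatorname{Aut}(\mathbb C)$. Its reduced row echelon basis is unique, so that basis is fixed by every automorphism and is therefore rational. Expressing $(t_1,\dots,t_s)$ in this basis shows that $r\le\dim\mathcal T$.

Identify $u\in\mathcal T$ with the polynomial $f$ of degree at most $s$ such that $f(0)=0$ and $f(t_i)=u_i$. The degrees of the nonzero members of $\mathcal T$ form an $r$-element set $E\subseteq\{1,\dots,s\}$ containing $1$. Each $f\in\mathcal T$ is a linear combination of $r$ polynomials $f_\sigma$. By Lemma 7, $M_f$ has rank at most $rd$ on $P_0^\perp$. Lemma 6 then gives
$$
h_e\le rd\qquad(e\in E). \tag{5}
$$

Let $e_2$ be the second smallest element of $E$, so that $2\le e_2\le s-r+2=w+1$.

*Case 1: $e_2=w+1$.* Then $E=\{1,w+1,\dots,s\}$. By (1) and (5),
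$$n\le\binom{d+w}{w}+(r-1)rd .$$

*Case 2: $e_2\le w$.* We use the following special case of Macaulay's theorem [Ma; BH, §4.2]. If a divisor-closed set of monomials has at most $\binom{m+j-1}{j}$ members of degree $j$, where $m,j\ge1$ are integers, then it has at most $\binom{m+j}{j+1}$ members of degree $j+1$.

For $e\in E$, take $m=\lceil(e!\,rd)^{1/e}\rceil$. Then $h_e\le rd\le\binom{m+e-1}{e}$. Applying Macaulay's theorem repeatedly to the standard monomials gives
$$h_j\le\binom{m+j-1}{j}=O_s(d^{j/e})\qquad(e\le j\le s).$$

Given $j$ with $e_2\le j\le s$, let $e$ be the largest element of $E$ not exceeding $j$. Then $e\ge2$. Also $j-e\le s-r=w-1$, because none of $e+1,\dots,j$ lies in $E$. Hence $j/e\le(w+1)/2$.

The degrees $j<e_2$ contribute at most $\binom{d+w-1}{w-1}$ to (1). Since $w\ge2$,
$$n=O_s\big(d^{w-1}+d^{(w+1)/2}\big)=o(d^w).$$
For large $d$ this is below the claimed bound.

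### Lower bound in Theorem 3

Assume $d-r+2\ge2w$. Start with the $0/1$ vectors of length $d-r+2$ and weight $w$. They lie on a sphere in an affine space of dimension $d-r+1$, and their squared distances are $2,4,\dots,2w$.

Suppose a set $Y$ lies on the sphere of radius $\rho$ about the origin in $\mathbb R^l$, and let $\tau>\rho^2$. The point $(0,\sqrt{\tau-\rho^2})\in\mathbb R^{l+1}$ has squared distance $\tau$ from every point of $Y\times\{0\}$. The enlarged set again lies on a sphere, centred on the last coordinate axis.

Add $r-1$ points in this way, choosing the values of $\tau$ algebraically independent over $\mathbb Q$. The result lies in $\mathbb R^d$ and has $\binom{d-r+2}{w}+r-1$ points. It has $w+r-1=s$ squared distances, and these span a $\mathbb Q$-space of dimension $r$. ∎

### Proof of Corollary 4

The upper bound is Theorem 1(b). For $r=2$ and $d\ge2s-2$, the construction above gives an $s$-distance set with $\binom d{s-1}+1$ points. The LRS ratio belonging to $\tau$ is
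$$\prod_{j=1}^{s-1}\frac{2j}{2j-\tau},$$
which is transcendental. This proves the lower bound.

These sets also have an irrational ratio of squared distances, and varying $\tau$ gives infinitely many similarity classes. Finally, $\binom d{s-1}$, $B$, $B+d$ and $N$ are all asymptotic to $d^{s-1}/(s-1)!$ when $s\ge3$. ∎

## 6. Proof of Theorem 5

**(a)** Suppose some $t_i/t_j$ is irrational. Repeat (3), using Lemma 8(b) and $\eta_j$ in place of $q_j$. This gives $n\le N_S+d$. So if $n>N_S+d$, then all $t_i/t_j$, and hence all $k_i$, are rational.

On the sphere, $|x-y|^2=2-2\langle x,y\rangle$. Thus the columns of the matrix (4) lie in $P_{s-1}$, which has dimension at most $N_S<n$. So $-k_i$ is a rational eigenvalue of $A_i$, and is therefore an integer.

**(b)** The numbers $\beta_i=1-t_i/2$, for $0\le i\le s$, are the inner products between points of $X$, including $\beta_0=1$. Since $X=-X$, they form a set symmetric about $0$.

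Suppose one of them is irrational, and choose $\sigma\in\operatorname{Aut}(\mathbb C)$ that moves it. The polynomial
$$p(z)=1-\tfrac12f_\sigma(2-2z)$$
has degree $e=\deg f_\sigma\le s$ and satisfies $p(\beta_i)=\sigma(\beta_i)$ for all $i$. The polynomial $-p(-z)$ takes the same values at these $s+1$ points, so $p$ is odd. If $e=1$, then $p(1)=1$ forces $p(z)=z$, contrary to the choice of $\sigma$. Hence $e$ is odd and $3\le e\le m+2$.

By Lemmas 7 and 8(b), $h_e\le d$, and $h_j\le\eta_{j-e+1}\le\eta_{j-2}$ for $j>e$.

The antipodal map has no fixed point, so its action on $\mathbb R^X$ has trace $0$. It preserves each $P_j$ and acts on $P_j/P_{j-1}$ as $(-1)^j$. Hence the odd degrees contribute exactly $n/2$ to (1). With all sums taken over odd $j$,
$$
\frac n2\le\sum_{1\le j\le e-2}\eta_j+d+\sum_{e+2\le j\le m+2}\eta_{j-2}
=d+\sum_{1\le j\le m}\eta_j=d+\binom{d+m-1}{m}.
$$
This contradicts the hypothesis of (b).

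**Sharpness.** For $d=2$ we have $N_S+d=2s+1$. The regular $(2s+1)$-gon is an $s$-distance set, and the ratio of its two smallest squared distances is $2+2\cos\frac{2\pi}{2s+1}$, which is irrational. Integrality also fails. The function $\cos s\phi$ on the vertices, where $\phi$ is the polar angle, is orthogonal to $P_{s-1}$ and so lies in the kernel of (4). For the shortest distance this gives $k_1=2\cos\frac{\pi}{2s+1}\notin\mathbb Z$.

The icosahedron has $(d,s)=(3,3)$, inner products $-1$ and $\pm1/\sqrt5$, and an LRS ratio equal to $\sqrt5$. Its size is $12=N_S+d=2\binom31+2d$, so it shows sharpness in both (a) and (b).

The 600-cell has $(d,s)=(4,8)$, with inner products $-1$, $0$, $\pm\frac12$ and $\frac{\pm1\pm\sqrt5}{4}$. Here $m=5$, and its size is $120=2\binom85+2\cdot4$, so it shows sharpness in (b). ∎
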